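\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=3cm,outer=3cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cO{{\mathcal O}}
\def\PP{{\mathbb P}}
\def\Nb{\overline{N}}
\def\bg{{\mathbf g}}
\def\bh{{\mathbf h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\addtocounter{section}{-1}

\begin{document}

\title[Second main theorem for small functions]{An asymptotically sharp second main theorem for small functions over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

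\begin{abstract}
Let $f$ be a meromorphic function with unbounded characteristic on the line, or on an open disc, over a complete algebraically closed non-archimedean field of characteristic $0$ and of any residue characteristic. We prove that the truncated defects of $f$ with respect to its small functions satisfy $\sum_a\Theta(a)^2\leq 2$, and that the truncated second main theorem for $q$ small functions holds with the coefficient $q-\sqrt{2q}$ in place of the known $2q/5$. The tools are auxiliary polynomials in $f$ and $f'$, a theorem of Malmquist type and the Riemann-Hurwitz formula. We reach Yamanoi's coefficient $q-2$ for solutions of first order differential equations with small coefficients, but not in general.
\end{abstract}

\maketitle

\section{Introduction}

The counterpart of the Riemann-Hurwitz formula for a transcendental meromorphic function $f$ on the complex plane is Nevanlinna's second main theorem. For distinct values $a_1,\dots,a_q$, and outside a set of radii of finite measure, it reads
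\begin{equation}\label{smt}
(q-2)\,T(r,f)\leq\sum_{i=1}^q\Nb(r,a_i)+o(T(r,f)).
\end{equation}
Here $T(r,f)$ is the characteristic function, and $\Nb(r,a_i)$ counts the zeros of $f-a_i$ without multiplicities. Nevanlinna asked whether the constants $a_i$ may be replaced by \emph{small functions}, that is, by meromorphic functions with $T(r,a_i)=o(T(r,f))$. When zeros are counted with multiplicities, this was proved by Osgood \cite{Osg85} and Steinmetz \cite{Ste86}. The inequality \eqref{smt} itself is a theorem of Yamanoi \cite{Yam04}.

This article deals with the same question over a complete algebraically closed non-archimedean field $k$ of characteristic $0$, for instance $\mathbb C_p$. There \eqref{smt} is classical for constant $a_i$ \cite{Bou90,HY00}, and the version with multiplicities is a consequence of the first main theorem \cite{Ru01}. Yamanoi's proof, however, rests on Ahlfors' theory of covering surfaces, and the lack of a non-archimedean version of his theorem is pointed out in \cite{AP23}. Jurvanen \cite{Jur10} treated small functions of a special type in residue characteristic $0$. For arbitrary small functions, Escassut and Yang \cite{EY21} proved \eqref{smt} with $q/3$ in place of $q-2$, and An and Phuong \cite{AP23} raised this to $2q/5$ for $q\geq5$. The latter is the best general result that we know of.

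A coefficient $cq$ with $c<1$ misses the main qualitative content of \eqref{smt}, which is that $f-a$ has essentially $T(r,f)$ distinct zeros for most $a$. Indeed, put $\Theta(a)=1-\limsup \Nb(r,a)/T(r,f)$. The coefficient $2q/5$ does not rule out that $\Theta(a)=3/5$ for infinitely many small functions $a$. So the first problem is to decide whether the theorem holds with a coefficient $q-o(q)$, and whether the small functions with $\Theta(a)>0$ are countable. We answer both questions in the affirmative, by proving
\begin{equation}\label{intro main}
(q-\sqrt{2q})\,T(r,f)\leq\sum_{i=1}^q\Nb(r,a_i)+o(T(r,f))
\qquad\text{and}\qquad \sum_a\Theta(a)^2\leq2
\end{equation}
(Theorems \ref{main} and \ref{smt thm}, Corollary \ref{defect}). The coefficient exceeds $2q/5$ for every $q\geq6$, and the constant $2$ in the second inequality is optimal. There is no exceptional set of radii, and no condition on the order of $f$ or on the residue characteristic. The targets may also be algebraic over the field of small functions. We stress that we do \emph{not} prove \eqref{smt} in general. We prove it when $f$ satisfies an algebraic differential equation of first order with small coefficients (Theorem \ref{sharp}).

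Two simple cases show where \eqref{intro main} comes from. Suppose first that $q=3$. There are small functions $\alpha,\beta,\gamma$ such that $a_i'=\alpha+\beta a_i+\gamma a_i^2$ for $i=1,2,3$. Consider
$$
G=f'-\alpha-\beta f-\gamma f^2 .
$$
Its characteristic is at most about $2T(r,f)$. Away from the zeros and poles of some small functions, a zero of $f-a_i$ of order $\mu$ is a zero of $G$ of order at least $\mu-1$. If $G\neq0$, counting the zeros of $G$ leads to \eqref{smt}. Suppose next that $q=8$. There are nine monomials $y^ay_1^b$ with $a+2b\leq4$, so some nonzero combination $Q$ of them, with small coefficients, vanishes at the eight points $(a_i,a_i')$. The function $G=Q(f,f')$ has characteristic at most about $4T(r,f)$, and the same count gives the coefficient $8-4=4$, again provided that $G\neq0$. In general, we let the degree of $Q$ tend to infinity and ask that $Q$ vanish at $(a_i,a_i')$ to an order proportional to the defect of $a_i$. The number of conditions is quadratic in that order, and this is the origin of the squares in \eqref{intro main}.

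The difficulty is that we have no control over $Q$, and $Q(f,f')$ may very well be zero (see Example \ref{example}). In that case $(f,f')$ is a generic point of a curve $C$ over the field of small functions, and $d/dz$ is a derivation of the function field of $C$. We show that this derivation has no poles, and that $2g(C)-2+\iota\leq0$ if it leaves $\iota$ geometric points invariant. The function $f$ meets the remaining points transversally, up to a negligible error, and \eqref{smt} then follows from the Riemann-Hurwitz formula for $C\to\PP^1$.

Both halves of the argument have precedents. The proof in \cite{AP23} uses one explicit polynomial in $f$ and $f'$ attached to five targets, whose vanishing is excluded by a case analysis. Auxiliary differential polynomials were used by Osgood \cite{Osg85}, and first order ones of large degree, in the form of symmetric differentials, by Vojta \cite{Voj91} for algebraic points on curves over function fields. Over $\mathbb C$, the absence of poles of the derivation is the theorem of Malmquist in the form given by Eremenko \cite{Ere82}, and our use of heights on $C$ is modelled on \cite{Ere82,Ere98}. The classification of derivations without poles goes back to Fuchs and Poincar\'e, and we quote it from \cite{Mat80,Bui86}. Let us also mention the sharp second main theorem on complex surfaces of Guo, Hou and Xie \cite{GHX26}. There too a failure of the inequality forces a differential equation, but its order is arbitrary and it is studied by complex analytic means.\\

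The plan is the following. In the first section we fix the notation and set up local heights on curves over the field of small functions. The second section treats the functions that satisfy a first order equation, and the third one treats those that do not. The fourth section contains the main theorems, their proofs, and an application to functions that share small functions. In the last section we explain what remains true in characteristic $p>0$.

\section{Small functions and local heights}

\subsection{Base field} Until Section \ref{char p}, $k$ is an algebraically closed field of characteristic $0$, complete for a nontrivial non-archimedean absolute value. We fix $1<R\leq\infty$ and denote by $\cM$ the fraction field of the ring of power series that converge on $|z|<R$. For $1\leq r<R$, the norm $|\sum c_nz^n|_r=\max|c_n|r^n$ is multiplicative, so it extends to $\cM$. The field of constants of the derivation $D=d/dz$ of $\cM$ is $k$. For a real number $t$ we write $t^+=\max(t,0)$ and $t^-=\max(-t,0)$.

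\subsection{Places} A \emph{place} is either a point $x\in k$ with $|x|<R$, or one extra symbol $\eta$, which stands for the boundary. Given $r\in[1,R)$, we attach to each place a weight and a (possibly trivial) valuation of $\cM$:
$$
w_x=\log^+\frac{r}{\max(1,|x|)},\quad v_x(g)=w_x\ord_x(g),\qquad w_\eta=0,\quad v_\eta(g)=-\log|g|_r .
$$
We use the letter $v$ both for a place and for its valuation, we put $v(0)=+\infty$, and we omit $r$ from the notation. For $g\neq0$ only finitely many $v(g)$ are nonzero. The Poisson-Jensen formula, which expresses the slopes of the valuation polygon of $g$ through its zeros and poles (see \cite{Che09}), takes the form
\begin{equation}\label{product}
\sum_v v(g)=-\log|g|_1=O(1).
\end{equation}
Up to a bounded term, the usual characteristic function is $T(r,g)=\sum_v v(g)^-$.

\begin{lemma}\label{derivative}
For $g\in\cM^\times$ and every place $v$ we have
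\begin{itemize}
\item[(i)] $v(g')\geq v(g)-w_v$;
\item[(ii)] $v(g')^-\leq 2v(g)^-$, so that $v(g)\geq0$ implies $v(g')\geq0$.
\end{itemize}
\end{lemma}
\proof
At a point $x$, differentiation lowers the order by at most one and does not create a pole. At $\eta$, both claims follow from $|g'/g|_r\leq1/r\leq1$. This inequality is clear for a power series, and it passes to quotients.
\qed

\subsection{Small functions} We fix $f\in\cM$ such that $T:=T(r,f)$ tends to infinity as $r\to R$. If $R=\infty$, this just means that $f$ is not constant. All the symbols $o(\cdot)$ and $O(\cdot)$ refer to $r\to R$. One may also restrict $r$ throughout to any fixed subset of $[1,R)$ that accumulates at $R$, with no change in the proofs.

\begin{definition}
We denote by $\cS$ the set of small functions, that is, of those $a\in\cM$ for which $T(r,a)=o(T)$. A function $e(r,v)\geq0$ is called negligible if $\sum_ve(r,v)=o(T)$. For functions $\phi,\psi$ of $(r,v)$, we write $\phi\lesssim\psi$ if $\phi\leq\psi+e$ with $e$ negligible, and $\phi\approx\psi$ if $\phi\lesssim\psi\lesssim\phi$.
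\end{definition}

By \eqref{product}, $v(a)\approx0$ for every nonzero $a\in\cS$. We will also use the following consequence of the ultrametric inequality. If $P=y^d+\sum_{j<d}b_jy^j\in\cM[y]$ with $d\geq1$, and $g\in\cM$, then
\begin{equation}\label{monic}
v(P(g))\geq0\quad\Longrightarrow\quad v(g)^-\leq\sum_jv(b_j)^- .
\end{equation}

\begin{lemma}\label{small field}
The set $\cS$ is a field that contains $k$, is stable under $D$ and is algebraically closed in $\cM$. In particular, $f$ is transcendental over $\cS$.
\end{lemma}
\proof
Both $T(r,a+b)$ and $T(r,ab)$ are at most $T(r,a)+T(r,b)$. Moreover $T(r,1/a)=T(r,a)+O(1)$ by \eqref{product}, and $T(r,a')\leq2T(r,a)$ by Lemma \ref{derivative}. Finally, \eqref{monic} shows that a root in $\cM$ of a monic polynomial over $\cS$ is small.
\qed

\subsection{Local heights} Let $F\subset\cM$ be an extension of $\cS(f)$ of finite degree $n$. By Lemma \ref{small field}, it is the function field of a smooth, projective, geometrically connected curve $C$ over $\cS$. The next lemma is the standard theory of Weil functions (\emph{cf.} \cite[Chapter 10]{Lan83}). We include a proof because our error terms are not the usual ones.

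\begin{lemma}\label{weil}
One can attach to each closed point $Z$ of $C$ a function $\lambda_Z(r,v)\geq0$ in such a way that
\begin{itemize}
\item[(i)] $v(g)^+\approx\sum_Z\ord_Z(g)^+\,\lambda_Z$ for every $g\in F^\times$;
\item[(ii)] $\min(\lambda_Z,\lambda_{Z'})\approx0$ for $Z\neq Z'$;
\item[(iii)] $\sum_v\lambda_Z=\frac{\deg Z}{n}\,T+o(T)$.
\end{itemize}
\end{lemma}
\proof
Suppose first that $g_1,\dots,g_s\in F^\times$ have no common zero on $C$. Then they generate the unit ideal of $\cS[g_1,\dots,g_s]$. Indeed, a maximal ideal containing them would be the center of a nontrivial valuation of $F$ over $\cS$, and this valuation would be a common zero. So $1$ is an $\cS$-linear combination of monomials of positive degree in the $g_j$, which gives $\min_jv(g_j)\lesssim0$.

For a finite nonempty family $\bg=(g_j)$ in $F^\times$, put $\Delta(\bg)=\min_j\dv(g_j)$ and $v(\bg)=\min_jv(g_j)$. If $\Delta(\bg)\leq\Delta(\bh)$, then for each member $h$ of $\bh$ the functions $g_j/h$ have no common zero. Hence $v(\bg)\lesssim v(\bh)$. Every divisor $\Delta$ is a difference of two divisors without base points, so it can be written as $\Delta(\bg)-\Delta(\bh)$, and we put $\lambda_\Delta=v(\bg)-v(\bh)$. Both $\Delta(\cdot)$ and $v(\cdot)$ turn products of families into sums and unions into minima. It follows that $\lambda_\Delta$ is well defined up to $\approx$, and that
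$$
\lambda_{\Delta+\Delta'}\approx\lambda_\Delta+\lambda_{\Delta'},\qquad
\lambda_{\min(\Delta,\Delta')}\approx\min(\lambda_\Delta,\lambda_{\Delta'}),\qquad
\lambda_{\dv(g)}\approx v(g).
$$
In particular $\lambda_Z\approx\lambda_Z^+$, so we may take $\lambda_Z\geq0$, and (i) and (ii) follow.

For (iii), put $H(\Delta)=\sum_v\lambda_\Delta$. This is $o(T)$ if $\Delta$ is principal, by \eqref{product}, and it is at least $-o(T)$ if $\Delta$ is effective. A divisor of positive degree has a multiple that is linearly equivalent to an effective one, so $H(\Delta)\geq-o(T)$ whenever $\deg\Delta>0$. The polar divisor $\Pi$ of $f$ has degree $n$, and $H(\Pi)=T+o(T)$. We apply the last inequality to $\pm(bZ-a\Pi)$ and let $a/b$ approach $\deg Z/n$ from both sides.
\qed

\subsection{Targets and defects}\label{targets} A \emph{target} is a closed point $A$ of $\PP^1_\cS$, and we write $d_A$ for its degree. If $A\neq\infty$, it is given by a monic irreducible polynomial $P_A\in\cS[y]$, and we put $f_A=P_A(f)$. We also put $f_\infty=1/f$. Thus the targets of degree one are $\infty$ and the small functions $a$, for which $f_a=f-a$. In Lemma \ref{weil} for $F=\cS(f)$ we may and will take $\lambda_A=v(f_A)^+$.

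\begin{definition}
Let $\Nb(r,A)$ be the sum of the weights $w_x$ over the distinct zeros $x$ of $f_A$, and let $N_1(r,A)$ be the same sum over the simple zeros only. We put
$$
\theta_A(r)=1-\frac{\Nb(r,A)}{d_A\,T},\qquad
\sigma_A(r)=1-\frac{N_1(r,A)}{d_A\,T},\qquad
\Theta(A)=\liminf_{r\to R}\theta_A(r).
$$
\end{definition}

The local versions of these quantities are
$$
\rho_A=\lambda_A-\min(w_v,\lambda_A),\qquad
\rho^*_A=\lambda_A+\min(2w_v,\lambda_A)-2\min(w_v,\lambda_A).
$$
Explicitly, $\rho_A=\lambda_A-w_v$ wherever $\lambda_A>0$. The function $\rho_A^*$ vanishes at the simple zeros of $f_A$ and equals $\lambda_A$ at all the other places. Both functions lie between $0$ and $\lambda_A$, and $\rho_A^*\leq2\rho_A$. By Lemma \ref{weil} (iii),
\begin{equation}\label{sums}
\sum_v\rho_A=d_A\theta_A\,T+o(T),\qquad \sum_v\rho^*_A=d_A\sigma_A\,T+o(T).
\end{equation}
Consequently $\theta_A$ and $\sigma_A$ lie between $-o(1)$ and $1$, and $\sigma_A\leq2\theta_A+o(1)$.

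\begin{remark}\label{moebius}
Let us replace $f$ by $1/(f-c)$, where $c\in k$. This changes $T$ by $O(1)$ and does not change the fields $\cS$, $\cS(f)$ and $\cS(f,f')$. If we view a target as a closed point of the curve with function field $\cS(f)$, then $\lambda_A$ changes by a negligible amount, by Lemma \ref{weil} (i). So $\theta_A$ and $\sigma_A$ change by $o(1)$. Given finitely many targets, we may therefore assume that none of them is $\infty$.
\end{remark}

\section{First order differential equations}\label{dependent}

In this section we assume that $f'$ is algebraic over $\cS(f)$. Differentiating its minimal equation, we see that $F=\cS(f,f')$ is stable under $D$. Let $C$ be the corresponding curve, $g(C)$ its genus, and $\pi:C\to\PP^1_\cS$ the morphism of degree $n$ given by $f$.

\subsection{Regularity of the derivation}

\begin{lemma}\label{regular}
The derivation $D$ preserves the local ring $\cO_Z$ of every closed point $Z$ of $C$.
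\end{lemma}
\proof
Let $t\in F$ be a uniformizer at $Z$. It is not in $k$, so $t'\neq0$. Suppose that $t'$ has a pole at $Z$. Lemma \ref{weil} (i), applied to $t$ and to $1/t'$, gives
$$
\lambda_Z\lesssim\min\big(v(t)^+,v(t')^-\big).
$$
The right hand side is zero by Lemma \ref{derivative} (ii), and this contradicts Lemma \ref{weil} (iii). Hence $D$ maps $\cS[t]$ into $\cO_Z$. Since we are in characteristic $0$, the ring $\cO_Z$ is a localization of an \'etale $\cS[t]$-algebra, so $D|_{\cS[t]}$ extends to a derivation of $\cO_Z$. This extension agrees with $D$, because $F$ is separable and algebraic over $\cS(t)$.
\qed

\begin{definition}
A closed point $Z$ of $C$ is invariant if $D$ preserves the maximal ideal of $\cO_Z$, and transversal otherwise.
\end{definition}

\begin{lemma}\label{transversal}
If $Z$ is transversal, then $\lambda_Z\lesssim w_v$.
\end{lemma}
\proof
Let $t$ be a uniformizer at $Z$. Then $t'$ is a unit of $\cO_Z$, so $\min(\lambda_Z,v(t')^+)\approx0$ by Lemma \ref{weil} (i) and (ii). On the other hand, Lemma \ref{derivative} (i) gives $v(t')^+\geq v(t)^+-w_v\gtrsim\lambda_Z-w_v$. Therefore $\lambda_Z-w_v\lesssim\min(\lambda_Z,v(t')^+)\approx0$.
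\qed

\subsection{Invariant points} We need the following descent theorem (\cite[Chapter II]{Bui86}; for curves see also \cite{Mat80}).

\begin{theorem}\label{descent}
Let $L$ be an algebraically closed field of characteristic $0$ with a derivation $D$, and let $L_0$ be its field of constants. Let $X$ be a smooth projective connected curve over $L$ such that $D$ extends to a derivation of the sheaf $\cO_X$. Then $X\simeq X_0\times_{L_0}L$ for some curve $X_0$ over $L_0$.
\end{theorem}

\begin{lemma}\label{invariant}
Let $I$ be a reduced effective divisor on $C$, possibly zero, whose points are invariant. Then $2g(C)-2+\deg I\leq0$.
\end{lemma}
\proof
Let $L$ be an algebraic closure of $\cS$. The derivation $D$ extends uniquely to $L$ and to the field $F_L=F\otimes_\cS L$. The constants of $F_L$, and hence those of $L$, are just $k$. Indeed, the minimal polynomial over $F$ of a constant has constant coefficients, as one sees by differentiating it, and $k$ is algebraically closed.

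By Lemma \ref{regular}, $D$ preserves the structure sheaf of $C_L$. It also preserves the ideal of each of the $\deg I$ points of $C_L$ lying over $I$. Theorem \ref{descent} gives an isomorphism $C_L\simeq C_0\times_kL$.

Suppose that $2g(C)-2+\deg I>0$. We choose $s$ points over $I$, where $s=3$ if $g(C)=0$, $s=1$ if $g(C)=1$, and $s=0$ if $g(C)\geq2$. After composing the isomorphism with a homography or a translation, we may assume that these points come from $C_0(k)$. Let $D_0$ be the derivation of $F_L$ that extends $D|_L$ and kills $k(C_0)$. It too preserves the structure sheaf and the ideals of the chosen points. The difference $D-D_0$ is $L$-linear, so it is a regular vector field on $C_L$ that vanishes at $s$ points. As $2-2g(C)-s<0$, we get $D=D_0$. Then all the elements of $k(C_0)$ are constants of $F_L$, which is a contradiction.
\qed

\subsection{The Riemann-Hurwitz count}

\begin{lemma}\label{rh}
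For distinct targets $A_1,\dots,A_s$ of total degree $q$, we have
$$
(q-2)\,T\leq\sum_i\Nb(r,A_i)+o(T).
$$
\end{lemma}
\proof
Let $E_i$ be the set of transversal points of $C$ lying over $A_i$, and put $\mu_i=\sum_{Z\in E_i}\lambda_Z$. The function $f_{A_i}$ vanishes on $E_i$, so $\mu_i\lesssim v(f_{A_i})^+$ by Lemma \ref{weil} (i). By Lemma \ref{weil} (ii) the sum defining $\mu_i$ differs from its largest term by a negligible amount, so $\mu_i\lesssim w_v$ by Lemma \ref{transversal}. Since $\Nb(r,A_i)=\sum_v\min(w_v,v(f_{A_i})^+)$, Lemma \ref{weil} (iii) gives
$$
\sum_i\Nb(r,A_i)\geq\frac Tn\sum_i\sum_{Z\in E_i}\deg Z-o(T).
$$
By the Riemann-Hurwitz formula, the ramification divisor of $\pi$ has degree $2n+2g(C)-2$. So at least $(q-2)n-(2g(C)-2)$ geometric points of $C$ lie over the targets. By Lemma \ref{invariant}, at most $2-2g(C)$ of them lie over invariant points. The double sum is therefore at least $(q-2)n$.
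\qed

\section{Auxiliary polynomials}\label{independent}

In this section we assume that $f$ and $f'$ are algebraically independent over $\cS$. We fix distinct targets $A_1,\dots,A_s$, all different from $\infty$, and we write $d_i,f_i,\lambda_i,\rho_i,\theta_i,\dots$ for the objects attached to $A_i$.

\subsection{Polynomials of bounded weight} Let $B=\cS[y,y_1]$, and let $W_m\subset B$ be the span of the monomials $y^ay_1^b$ with $a+2b\leq2m$. Its dimension is $(m+1)^2$. By Lemma \ref{derivative} (ii), every $Q\in W_m$ satisfies
\begin{equation}\label{poles}
v(Q(f,f'))\gtrsim-2m\,v(f)^-.
\end{equation}

\subsection{Vanishing conditions} Let $P=P_{A_i}$, and let $P^D$ be obtained by applying $D$ to the coefficients of $P$. We put
$$
U_i=P(y),\qquad V_i=P^D(y)+\frac{\partial P}{\partial y}(y)\,y_1,
$$
so that $U_i(f,f')=f_i$ and $V_i(f,f')=f_i'$. For an integer $\kappa\geq0$, consider the ideals of $B$
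$$
J_i(\kappa)=(U_i^aV_i^b:\ a+b\geq\kappa),\qquad
J_i^*(\kappa)=(U_i^aV_i^b:\ 2a+b\geq2\kappa).
$$

\begin{lemma}\label{colength}
We have $\dim_\cS B/J_i(\kappa)\leq d_i\kappa(\kappa+1)/2$ and $\dim_\cS B/J_i^*(\kappa)\leq d_i\kappa(\kappa+1)$.
\end{lemma}
\proof
Since $P$ is separable, $\partial P/\partial y$ is invertible modulo $P$. Hence $B/(U_i,V_i)\simeq\cS[y]/(P)$, which has dimension $d_i$. There are $\kappa(\kappa+1)/2$ pairs $(a,b)$ with $a+b<\kappa$, and $\kappa(\kappa+1)$ pairs with $2a+b<2\kappa$. We add the corresponding elements $U_i^aV_i^b$ to the ideal one at a time, in order of decreasing $a+b$. This gives a chain of ideals ending in $B$, whose successive quotients are cyclic and killed by $U_i$ and $V_i$.
\qed

\begin{lemma}\label{local}
Let $Q\in W_m$ be nonzero, let $G=Q(f,f')$, and let $\kappa_1,\dots,\kappa_s\geq0$ be integers. If $Q\in J_i(\kappa_i)$ for every $i$, then
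$$
v(G)\gtrsim\sum_i\kappa_i\rho_i-2m\,v(f)^-.
$$
The same holds with $J_i^*$ and $\rho_i^*$ in place of $J_i$ and $\rho_i$.
\end{lemma}
\proof
Fix $i$, and write $Q$ as a finite sum of terms $Q_{ab}U_i^aV_i^b$, with $a+b\geq\kappa_i$ and with all the $Q_{ab}$ in some $W_{m'}$. Consider the pairs $(r,v)$ for which $\rho_i>0$. For these, $v(f_i)=\lambda_i>0$, so \eqref{monic} bounds $v(f)^-$ by a negligible function. By \eqref{poles} we then have $v(Q_{ab}(f,f'))\gtrsim0$. By Lemma \ref{derivative} (i),
\begin{equation}\label{monomial}
v\big(f_i^a(f_i')^b\big)\geq a\lambda_i+b(\lambda_i-w_v)\geq\kappa_i\rho_i .
\end{equation}
Hence $v(G)\gtrsim\kappa_i\rho_i$ on the set where $\rho_i>0$. Where all the $\rho_i$ vanish we use \eqref{poles} for $Q$, and we obtain everywhere
$$
v(G)\gtrsim\max_i\kappa_i\rho_i-2m\,v(f)^-.
$$
As $0\leq\rho_i\leq\lambda_i$, Lemma \ref{weil} (ii) allows us to replace the maximum by the sum.

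For the second claim only \eqref{monomial} has to be changed. If $\rho_i^*>0$, then $\rho_i^*=\lambda_i\geq2w_v$. So for $2a+b\geq2\kappa_i$ the middle term of \eqref{monomial} is at least $(a+b/2)\lambda_i\geq\kappa_i\rho_i^*$.
\qed

\begin{corollary}\label{linear}
Let $m,\kappa_1,\dots,\kappa_s\geq0$ be integers.
\begin{itemize}
\item[(i)] If $\sum_id_i\kappa_i(\kappa_i+1)<2(m+1)^2$, then $\sum_id_i\kappa_i\theta_i(r)\leq2m+o(1)$.
\item[(ii)] If $\sum_id_i\kappa_i(\kappa_i+1)<(m+1)^2$, then $\sum_id_i\kappa_i\sigma_i(r)\leq2m+o(1)$.
\end{itemize}
\end{corollary}
\proof
By Lemma \ref{colength}, there is a nonzero $Q\in W_m$ that lies in all the ideals $J_i(\kappa_i)$ (resp. $J_i^*(\kappa_i)$). By the assumption of this section, $G=Q(f,f')$ is not zero. We sum the inequality of Lemma \ref{local} over all the places, use \eqref{product} on the left and \eqref{sums} on the right, and divide by $T$.
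\qed

\section{Second main theorem}

\subsection{The main theorems} We now return to an arbitrary $f\in\cM$ with $T(r,f)\to\infty$. Let $A_1,\dots,A_s$ be distinct targets of degrees $d_1,\dots,d_s$, and put $q=\sum_id_i$. For instance, the $A_i$ may be $q$ distinct elements of $\cS\cup\{\infty\}$. The notation is that of \ref{targets}.

\begin{theorem}\label{main}
As $r\to R$, we have
$$
\sum_{i=1}^sd_i\,\theta_{A_i}(r)^2\leq2+o(1)\qquad\text{and}\qquad
\sum_{i=1}^sd_i\,\sigma_{A_i}(r)^2\leq4+o(1).
$$
\end{theorem}

\begin{theorem}\label{smt thm}
As $r\to R$, we have
\begin{align*}
(q-\sqrt{2q})\,T(r,f)&\leq\sum_{i=1}^s\Nb(r,A_i)+o(T(r,f)),\\
(q-2\sqrt{q})\,T(r,f)&\leq\sum_{i=1}^sN_1(r,A_i)+o(T(r,f)).
\end{align*}
\end{theorem}

\begin{theorem}\label{sharp}
Suppose that $Q(f,f')=0$ for some nonzero polynomial $Q$ with small coefficients. Then
$$
(q-2)\,T(r,f)\leq\sum_{i=1}^s\Nb(r,A_i)+o(T(r,f)).
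$$
\end{theorem}

\subsection{Proofs of Theorems \ref{main}, \ref{smt thm} and \ref{sharp}}

\proof[Proof of Theorem \ref{sharp}]
Since $f$ is transcendental over $\cS$, the hypothesis says that $f'$ is algebraic over $\cS(f)$. So this is Lemma \ref{rh}.
\qed

\proof[Proof of Theorem \ref{main}]
Suppose first that $f$ and $f'$ are algebraically dependent over $\cS$. Theorem \ref{sharp} says that $\sum d_i\theta_i\leq2+o(1)$, and then $\sum d_i\sigma_i\leq4+o(1)$. All the $\theta_i$ and $\sigma_i$ lie between $-o(1)$ and $1$, so the same bounds hold for their squares.

Suppose now that $f$ and $f'$ are algebraically independent. By Remark \ref{moebius} we may assume that $\infty$ is not among the targets. If the first inequality fails, there is a sequence of radii tending to $R$ along which each $\theta_i$ tends to a limit $\tau_i\in[0,1]$, with $S:=\sum d_i\tau_i^2>2$. Choose $c$ with $2/S<c<\sqrt{2/S}$, and put $\kappa_i=\lfloor cm\tau_i\rfloor$. As $m\to\infty$,
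$$
\sum_id_i\kappa_i(\kappa_i+1)=c^2Sm^2+O(m),\qquad\sum_id_i\kappa_i\tau_i=cSm+O(1).
$$
We have $c^2S<2<cS$. So we can fix $m$ for which the first sum is less than $2(m+1)^2$ and the second is greater than $2m$. This contradicts Corollary \ref{linear} (i).

If the second inequality fails, we take for $\tau_i$ the limits of the $\sigma_i$, so that $S>4$. We choose $c$ with $2/S<c<1/\sqrt S$, and contradict Corollary \ref{linear} (ii) in the same way.
\qed

\proof[Proof of Theorem \ref{smt thm}]
By the Cauchy-Schwarz inequality and Theorem \ref{main},
$$
\sum_id_i\theta_i\leq\Big(q\sum_id_i\theta_i^2\Big)^{1/2}\leq\sqrt{2q}+o(1),
$$
and likewise $\sum d_i\sigma_i\leq2\sqrt q+o(1)$. It remains to multiply by $T$.
\qed

\subsection{Defect relation and shared functions}

\begin{corollary}\label{defect}
We have $\sum_Ad_A\Theta(A)^2\leq2$, where the sum runs over all the targets. In particular, for every $\varepsilon>0$ at most $2/\varepsilon^2$ small functions $a$ satisfy $\Theta(a)\geq\varepsilon$, and $\Theta(a)=0$ for all but countably many $a$.
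\end{corollary}
\proof
For every target, $0\leq\Theta(A)\leq\theta_A(r)+o(1)$. So Theorem \ref{main} bounds each finite partial sum.
\qed

\begin{example}\label{example}
Let $R=\infty$ and $f=\prod_{j\geq1}(1-z/c_j)^j$, where $1\leq|c_1|<|c_2|<\cdots$ and $|c_j|\to\infty$. Then $T=\sum_jj\log^+(r/|c_j|)$, so $\log r=o(T)$. For every $J\geq1$ we have $\Nb(r,0)\leq J\log r+T/J$, and therefore $\Theta(0)=\Theta(\infty)=1$. This shows that the constant $2$ in Theorem \ref{main} and in Corollary \ref{defect} cannot be lowered. Furthermore $T(r,f'/f)=\Nb(r,0)$, so $f$ satisfies an equation $f'=bf$ with $b$ small. Taking $0$ and $\infty$ among the targets, we see that the coefficient $q-2$ in Theorem \ref{sharp} is optimal as well.
\end{example}

The uniqueness theorems of \cite{AP23} do not apply, for any number of targets, when only the simple zeros are shared. The second inequality of Theorem \ref{smt thm} covers this case.

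\begin{corollary}
Let $f,g\in\cM$ have characteristics tending to infinity. Let $a_1,\dots,a_8$ be distinct, each of them being either $\infty$ or a function that is small with respect to both $f$ and $g$. If $f-a_i$ and $g-a_i$ have the same simple zeros for every $i$ (the same simple poles of $f$ and $g$, if $a_i=\infty$), then $f=g$.
\end{corollary}
\proof
Suppose that $f\neq g$. Choose $c\in k$ different from all the $a_i$, and put $h=1/(f-c)-1/(g-c)$. We discard the zeros and poles of the functions $a_i-c$ and $a_i-a_j$ ($i\neq j$, with $a_i,a_j\neq\infty$), whose total weight is $o(T(r,f))$. Every remaining simple zero of $f_{a_i}$ is a zero of $h$, and it occurs for only one $i$. By Theorem \ref{smt thm} and \eqref{product},
$$
(8-4\sqrt2)\,T(r,f)\leq T(r,h)+o(T(r,f))\leq T(r,f)+T(r,g)+o(T(r,f)).
$$
We add the same inequality with $f$ and $g$ exchanged, and get $8-4\sqrt2\leq2$, which is false.
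\qed

\section{Small functions in characteristic $p>0$}\label{char p}

Suppose now that $k$ has characteristic $p>0$. Section \ref{independent} uses the characteristic only through the separability of the polynomials $P_{A_i}$. So, for targets of degree one, Theorems \ref{main} and \ref{smt thm} remain true with the same proofs, provided that $f$ and $f'$ are algebraically independent over $\cS$.

Section \ref{dependent}, on the other hand, breaks down, because $D$ now has constants that are not small. The usual assumption $f'\neq0$ does not repair this. For example, take a transcendental entire function $g$ and put $f=z+g^{p^e}$ with $e\geq1$, so that $f'=1$. For every $c\in k$ the function $a_c=z+c^{p^e}$ is small, and $f-a_c=(g-c)^{p^e}$. Hence $\Theta(a_c)\geq1-p^{-e}$ for all $c\in k$. Since $e$ is arbitrary, no inequality of the form \eqref{smt} with a positive coefficient depending only on $q$ holds for all $f$ with $f'\neq0$.

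\end{document}
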